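\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\pmod@}[1]{}
\newcommand{\Perm}[1]{\mathbb{F}_p[[#1]]}

\title{Finitely generated subgroups of random pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that in a pro-$p$ group given by $n$ generators and $r \leq n-2$ Haar-random relations, almost surely every finitely generated subgroup of infinite index is free. In particular, for every prime $p$ there are one-relator pro-$p$ groups with this property that are neither free nor Demushkin. Thus the pro-$p$ counterpart of the surface group conjecture, taken for finitely generated subgroups, is false. We also show that these random groups are coherent, satisfy Howson's theorem, and with positive probability are freely indecomposable without containing any Demushkin group.
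\end{abstract}

\section{Introduction}

Free groups and surface groups have in common that their subgroups of infinite index are free. The surface group conjecture \cite[Problem 20.22]{Kou} asserts that no other infinite one-relator group behaves in this way. It was proved by Wilton \cite[Theorem D]{W}, whose argument produces a \emph{finitely generated} nonfree subgroup of infinite index whenever the group needs at least three generators. Here we study the same problem for pro-$p$ groups. Throughout, subgroups and submodules are closed, homomorphisms are continuous, and generation and freeness are meant in the pro-$p$ sense. We write $d(G)$ for the least number of generators of $G$, and $\Phi(G)$ for its Frattini subgroup.

The part of surface groups is now played by Demushkin groups. These are the finitely generated pro-$p$ groups for which $H^2(G,\Fp)$ is one-dimensional and the cup product on $H^1(G,\Fp)$ is nondegenerate. Following Snopce and Zalesskii \cite[Section 5]{SZ}, we call a pro-$p$ group an \textit{\textbf{IF-group}} if all of its finitely generated subgroups of infinite index are free. Free pro-$p$ groups and infinite Demushkin groups are IF-groups, and the problem is whether they are the only infinite ones with at most one defining relation. To the best of our knowledge this has been open, and no other IF-group of deficiency at least two was known. Our first result gives a negative answer.

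\begin{theorem} \label{FirstRes}
Let $p$ be a prime number, and let $n \geq 3$. Then there exists a one-relator pro-$p$ IF-group $G$ with $d(G) = n$ which is neither free nor Demushkin.
\end{theorem}

In fact almost every relator defines an IF-group. To state this we need some notation. Let $F$ be a free pro-$p$ group of rank $n$, and let $\mu$ be the Haar probability measure on $F^r$. For $w = (w_1, \dots, w_r) \in F^r$, let $N_w$ be the normal subgroup of $F$ generated by the $w_i$, and set
\begin{equation} \label{DefGwEq}
G_w = F/N_w.
\end{equation}
For random groups of this kind, see \cite{B}.

\begin{theorem} \label{SecondRes}
Let $p$ be a prime number, let $1 \leq r \leq n-2$, and let $F$ be a free pro-$p$ group of rank $n$. Then there is a set $E \subseteq F^r$, which is a countable union of closed sets of measure zero, such that for every $w \in F^r \setminus E$ the following hold.
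\begin{enumerate}
\item[(a)] Every epimorphism from an open subgroup of $G_w$ onto $\Zp$ has a free kernel.
\item[(b)] Every finitely generated subgroup of infinite index in $G_w$ is free.
\end{enumerate}
\end{theorem}

Let us spell out what is being claimed. The set $E$ is both null and meagre, so every presentation with $r \leq n-2$ can be turned into a presentation of an IF-group by an arbitrarily small change of the relators. A single $w$ serves uncountably many subgroups at once, with no bound on their number of generators. Part (a) also applies to many subgroups that are not finitely generated. It does not apply to all of them, and we do not know whether \emph{every} subgroup of infinite index in $G_w$ is almost surely free. That stronger form of the problem is not settled here.

The closest earlier results concern the following classes of groups.
\begin{enumerate}
\item Abstract one-relator groups and cubulated hyperbolic groups. The surface group conjecture holds for them, by \cite{GKL} (one-relator groups with two generators) and \cite{W}.
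\item Random abstract groups. For each fixed $k$, the $k$-generated subgroups of infinite index are generically free \cite{AO, A}. This cannot hold for all $k$ together, since random groups contain surface groups \cite{CW}. In deficiency at least two, they are coherent and embed in virtually free-by-cyclic groups \cite{KKW}.
\item Pro-$p$ IF-groups. Those that are finitely presented and have an open subgroup of deficiency at least two are studied in \cite[Section 5]{SZ}, where one also finds examples that are not finitely presented. Some restriction on the presentation is needed in our problem: a torsion-free open pro-$p$ subgroup of the norm one quaternions in the division algebra over $\mathbb{Q}_p$ is an IF-group of cohomological dimension three, since its Lie algebra has no two-dimensional subalgebra.
\item One-relator pro-$p$ groups. Demushkin groups can be recognized among them by their \emph{open} subgroups \cite{DL}. The cohomological dimension is two under a condition on the leading term of the relator \cite{La}. For the general question of Serre and Gildenhuys about this dimension, see \cite{M}.
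\end{enumerate}

Our proof uses an idea from Shusterman's work on ascending chains \cite{Sh}, which is to play the fixed number of generators of a subgroup against the linear growth of the number of generators of open subgroups. We use it to place a finitely generated subgroup of infinite index inside one of the kernels in (a). We then pass to a maximal finite extension, as in \cite{Sh}, to enlarge that kernel to a subgroup $K$ whose permutation module has only finite proper quotients. In \cite{Sh} these ideas yield results on normalizers and commensurators. Here they prepare the ground for a counting argument: at each finite level, the number of candidates for $K$ is polynomial in the index, while the probability that a candidate carries a relation is exponentially small.

Next, we record some further properties of our groups. Recall that a pro-$p$ group is \emph{coherent} if its finitely generated subgroups are finitely presented, and \emph{Howson} if any two finitely generated subgroups have a finitely generated intersection. As in \cite{Sh}, it has a \emph{hereditarily linearly increasing rank} if each finitely generated subgroup $H$ admits an $\epsilon > 0$ with
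\begin{equation} \label{HLIREq}
d(U) \geq d(H) \quad \text{and} \quad d(U) \geq \epsilon(d(H)-1)[H:U]
\end{equation}
for all open $U \leq H$.

\begin{theorem} \label{ThirdRes}
In the notation of Theorem \ref{SecondRes}, let $w \in F^r \setminus E$. Then $G_w$ has cohomological dimension at most two, is coherent and Howson, and has a hereditarily linearly increasing rank. If moreover $\{1\} \neq N_w \leq \Phi(\Phi(F))$, then $G_w$ is not free, is freely indecomposable, and has no Demushkin subgroup.
\end{theorem}

Howson's property is due to Lubotzky \cite{L} for free pro-$p$ groups, and to Shusterman and Zalesskii \cite{ShZ} for nonsolvable Demushkin groups. The last assertion shows that a freely indecomposable pro-$p$ group of cohomological dimension two need not contain an analogue of a surface group, even if it has a single defining relation.

\section{Free Pro-$p$ Groups}

We use the following standard facts (see \cite[I, \S 4.2]{Se} and \cite[Theorem 3.6.2]{RZ}). A pro-$p$ group $K$ is free if and only if $H^2(K,\Fp) = 0$. Subgroups of a free pro-$p$ group are free. An open subgroup $V$ of a free pro-$p$ group $F$ of rank $n$ satisfies Schreier's formula
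\begin{equation} \label{SchreierEq}
d(V) = (n-1)[F:V] + 1.
\end{equation}
The \emph{core} of a subgroup of $F$ is the intersection of its conjugates.

\subsection{Maximal subgroups of infinite index}

Given an open normal subgroup $W$ of $F$ and $j \in \mathbb{N}$, we set
\begin{equation} \label{ConstEq}
W_j = W^{p^j}[W,W], \qquad a = d(W) + [F:W], \qquad b = a + d(W)^2.
\end{equation}
Thus $W_j$ is open and normal in $F$, and $W/W_j \cong (\mathbb{Z}/p^j\mathbb{Z})^{d(W)}$. What matters is that $a$ and $b$ do not depend on $j$.

\begin{lemma} \label{BoundLem}
Let $F$ be a free pro-$p$ group of finite rank, let $W$ be an open normal subgroup of $F$, and let $j \in \mathbb{N}$. Then
\begin{enumerate}
\item[(i)] every subgroup of $F/[W,W]$ is generated by $a$ elements;
\item[(ii)] at most $([F:W]\,p^{j d(W)})^a$ subgroups of $F$ contain $W_j$;
\item[(iii)] every normal subgroup of $F$ containing $W_j$ is normally generated in $F$ by $b$ elements.
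\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup of $F/[W,W]$ is an extension of a subgroup of $\Zp^{d(W)}$ by a subgroup of $F/W$, which gives (i). Hence every subgroup of $F/W_j$ is generated by $a$ elements, and (ii) follows since $[F:W_j] = [F:W]\,p^{jd(W)}$. Finally, $W_j$ is normally generated by the $p^j$-th powers and the commutators of the members of a basis of $W$, so by at most $d(W)^2$ elements. Together with (i), this gives (iii).
\end{proof}

The maximal condition that we use is the following.

\begin{theorem}[{Shusterman \cite[Theorem 1.1]{Sh}}] \label{MaxThm}
Fix $m \in \mathbb{N}$. In a pro-$p$ group, any nonempty collection of subgroups, each generated by $m$ elements, has a member that is maximal under inclusion.
\end{theorem}

For the next proposition, recall that $\Perm{F/K}$ is the inverse limit of the permutation modules $\Fp[F/V]$ over the open subgroups $V \geq K$, and that $\Perm{\Zp}$ is isomorphic to the power series ring $\Fp[[t]]$. The subgroup $K$ constructed below is a maximal finite extension of $\ker \psi$, as in \cite[Corollary 2.6]{Sh}.

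\begin{proposition} \label{MaxProp}
Let $F$ be a free pro-$p$ group of finite rank, let $U$ be an open subgroup of $F$ with core $W$, and let $\psi \colon U \to \Zp$ be an epimorphism. Then there is a subgroup $\ker\psi \leq K \leq F$ such that
\begin{enumerate}
\item[(i)] $K \cap W$ is normal in $W$, and $W/(K \cap W) \cong \Zp$;
\item[(ii)] every nonzero $F$-submodule of $\Perm{F/K}$ has finite codimension.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the subgroups of infinite index in $F$ that contain $\ker\psi$. They all contain $[W,W]$, so Lemma \ref{BoundLem}(i) and Theorem \ref{MaxThm}, applied in $F/[W,W]$, provide a maximal one. Call it $K$. Every nontrivial subgroup of $\Zp$ is open, so $K \cap U = \ker \psi$. Hence $B = K \cap W$ is the kernel of $\psi|_W$, and (i) follows.

Let $L$ be the normalizer of $B$ in $F$. It contains both $W$ and $K$. We first describe the action of $L$ on $L/K$, using bars for images in $L/B$. Since $\overline{W} \cong \Zp$ is open in $\overline{L}$, a subgroup of $\overline{L}$ has infinite index if and only if it is finite. Therefore $\overline{K}$ is a maximal finite subgroup of $\overline{L}$.

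Let $A \leq L$ be the preimage of the centralizer of $\overline{W}$ in $\overline{L}$. As $\overline{W}$ is central in $\overline{A}$, the transfer $\overline{A} \to \overline{W}$ is the map $x \mapsto x^{[A:W]}$. Its image is open, and its kernel is finite and consists of all the torsion elements of $\overline{A}$. Let $T \leq A$ be the preimage of this kernel. Then $T$ is normal in $L$, and
\begin{equation} \label{TEq}
A/T \cong \Zp, \qquad W \cap T = B.
\end{equation}
The group $\overline{K}\,\overline{T}$ is finite, so $T \leq K$ by maximality, and thus $K \cap A = T$.

We claim that $L = AK$. The group $L/A$ is a finite $p$-subgroup of $\Zp^{\times}$. So either $L = A$ and we are done, or $[L:A] = 2$ and any $x \in L \setminus A$ acts on $\overline{W}$, hence also on $A/T$, by inversion. In the second case $x^2T \in A/T$ is both fixed and inverted by $x$, so $x^2 \in T$. Thus $\overline{T}$ is not a maximal finite subgroup of $\overline{L}$, which means that $K \neq T$. Hence $K \nleq A$, and the claim follows.

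Consequently $L/K \cong A/T$ as $A$-spaces. So $Y = \Perm{L/K}$ may be identified with $\Fp[[t]]$ in such a way that $A$ acts by multiplications, and the $A$-submodules are the ideals. By \eqref{TEq}, the kernel of the action of $W$ on $Y$ is $B$.

Let $g_1 = 1, g_2, \dots, g_s$ be a left transversal for $L$ in $F$. We have
\begin{equation}
\Perm{F/K} = g_1Y \oplus \dots \oplus g_sY.
\end{equation}
The group $W$ preserves each summand, and acts on $g_iY$ with kernel $B_i = g_iBg_i^{-1}$. For $i \geq 2$ we have $B_i \neq B$, and since $W/B_i$ and $W/B$ are both isomorphic to $\Zp$, there is some $x_i \in B_i \setminus B$. The operator
\begin{equation}
e = (x_2 - 1)\cdots(x_s - 1)
\end{equation}
(the identity if $s=1$) annihilates $g_2Y, \dots, g_sY$, and acts on $Y$ as multiplication by a nonzero element of the domain $\Fp[[t]]$.

Now let $M$ be a nonzero $F$-submodule of $\Perm{F/K}$. After translating, we find $y \in M$ whose component in $Y$ is nonzero. Then $0 \neq ey \in M \cap Y$, so $M \cap Y$ is a nonzero ideal of $\Fp[[t]]$ and has finite codimension in $Y$. As $M$ contains $g_i(M \cap Y)$ for every $i$, we obtain (ii).
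\end{proof}

\subsection{Relators}

\subsubsection{Basic properties}

Let $K$ be a subgroup of $F$, and let $x$ lie in the core of $K$. The class of $g^{-1}xg$ in $K/\Phi(K)$ depends only on the coset $gK$, and it does so continuously. Hence there is a continuous linear map
\begin{equation} \label{PairEq}
\langle x, \cdot \rangle_K \colon \Perm{F/K} \to K/\Phi(K), \qquad \langle x, gK \rangle_K = g^{-1}xg\,\Phi(K).
\end{equation}
We write $K/\Phi(K)$ additively. For $x,x'$ in the core of $K$, $g \in F$, and $y \in \Perm{F/K}$ we have
\begin{equation} \label{RulesEq}
\langle xx', y \rangle_K = \langle x, y \rangle_K + \langle x', y \rangle_K, \qquad \langle x, gy \rangle_K = \langle g^{-1}xg, y \rangle_K,
\end{equation}
as can be checked on cosets. Similarly, if $K \leq V$ then the natural map $K/\Phi(K) \to V/\Phi(V)$ sends $\langle x,y \rangle_K$ to $\langle x, y' \rangle_V$, where $y'$ is the image of $y$ in $\Perm{F/V}$.

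The next lemma is a form of the standard homological test for freeness.

\begin{lemma} \label{CycleLem}
Let $F$ be a free pro-$p$ group of finite rank, let $w \in F^r$, and let $N_w \leq K \leq F$ be such that $K/N_w$ is not free. Then there is a nonzero $z = (z_1, \dots, z_r) \in \Perm{F/K}^r$ with
\begin{equation} \label{CycleEq}
\sum_{i=1}^r \langle w_i, z_i \rangle_K = 0.
\end{equation}
\end{lemma}

\begin{proof}
Write $N = N_w$ and $R = N/N^p[N,K]$. Just as in \eqref{PairEq}, sending the coset $gK$ in the $i$-th coordinate to the class of $g^{-1}w_ig$ defines a continuous linear map $\theta \colon \Perm{F/K}^r \to R$. It is surjective, because these conjugates generate $N$. If $\iota \colon R \to K/\Phi(K)$ is the natural map, then $\iota(\theta(z))$ is the left hand side of \eqref{CycleEq}.

Suppose that $\iota \circ \theta$ is injective. Then so is $\iota$, and its dual is the first map in the exact sequence
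\begin{equation}
H^1(K,\Fp) \to H^1(N,\Fp)^K \to H^2(K/N,\Fp) \to H^2(K,\Fp) = 0.
\end{equation}
That map is therefore surjective, so $H^2(K/N,\Fp) = 0$. This makes $K/N$ free, contrary to our assumption.
\end{proof}

\subsubsection{Counting}

If one of the $z_i$ generates almost the whole permutation module, then \eqref{CycleEq} imposes many independent conditions on $w$. The following lemma makes this precise.

\begin{lemma} \label{ImageLem}
Let $F$ be a free pro-$p$ group of rank $n$, let $W$ be an open normal subgroup of $F$, let $W_j \leq V \leq F$, and let $C$ be the core of $V$. Suppose that $y \in \Fp[F/V]$ generates an $F$-submodule $M$ of codimension at most $c$. Then the image $J$ of the homomorphism $C \to V/\Phi(V)$, $x \mapsto \langle x,y \rangle_V$, satisfies
\begin{equation} \label{ImageEq}
\dim J \geq (n-1)[F:V] - a - bc.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{RulesEq}, $J$ is a subspace that contains $\langle x, M \rangle_V$ for every $x \in C$. Since $W_j \leq C$, Lemma \ref{BoundLem}(iii) gives elements $x_1, \dots, x_b$ whose conjugates generate $C$. Hence
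\begin{equation} \label{SpanEq}
C\Phi(V)/\Phi(V) = \sum_{l=1}^b \langle x_l, \Fp[F/V] \rangle_V.
\end{equation}
The left hand side has dimension $d(V) - d(V/C)$, and $d(V/C) \leq a$ by Lemma \ref{BoundLem}(i). Replacing $\Fp[F/V]$ by $M$ in one summand lowers the dimension of the sum by at most $c$. We find that
\begin{equation}
\dim J \geq \dim \sum_{l=1}^b \langle x_l, M \rangle_V \stackrel{\eqref{SpanEq}}{\geq} d(V) - a - bc \stackrel{\eqref{SchreierEq}}{\geq} (n-1)[F:V] - a - bc. \qedhere
\end{equation}
\end{proof}

Given an open normal subgroup $W$ of $F$ and integers $c \geq 0$, $j \geq 1$, let $E(W,c,j)$ be the set of those $w \in F^r$ for which there exist a subgroup $W_j \leq V \leq F$ and a tuple $z \in \Fp[F/V]^r$ such that
\begin{enumerate}
\item[(E1)] $[F:V] \geq p^j$;
\item[(E2)] some $z_i$ generates an $F$-submodule of codimension at most $c$;
\item[(E3)] $w_1, \dots, w_r$ lie in the core of $V$, and $\sum_i \langle w_i, z_i \rangle_V = 0$.
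\end{enumerate}

\begin{proposition} \label{NullProp}
Let $1 \leq r \leq n-2$, let $F$ be a free pro-$p$ group of rank $n$, let $W$ be an open normal subgroup of $F$, and let $c \geq 0$. Then
\begin{equation}
E(W,c) = \bigcap_{j \geq 1} E(W,c,j)
\end{equation}
is a closed subset of $F^r$ of measure zero.
\end{proposition}

\begin{proof}
Fix $j$ and a pair $(V,z)$ satisfying (E1) and (E2), and let $C$ be the core of $V$. The tuples $w$ that satisfy (E3) form the kernel of the homomorphism
\begin{equation}
C^r \to V/\Phi(V), \qquad w \mapsto \sum_{i=1}^r \langle w_i, z_i \rangle_V.
\end{equation}
This kernel is an open subgroup of $F^r$. By Lemma \ref{ImageLem}, applied to the coordinate given by (E2), its measure is at most $p^{-(n-1)[F:V] + a + bc}$. There are finitely many pairs $(V,z)$, so $E(W,c,j)$ is closed.

For a given $V$ there are at most $p^{r[F:V]}$ choices for $z$. Summing over the subgroups $V \geq W_j$ that satisfy (E1), and using $n-1-r \geq 1$ and Lemma \ref{BoundLem}(ii), we get
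\begin{equation}
\begin{split}
\mu(E(W,c,j)) &\leq \sum_V p^{-(n-1-r)[F:V] + a + bc} \\
&\leq \big([F:W]\,p^{jd(W)}\big)^a \, p^{-p^j + a + bc}.
\end{split}
\end{equation}
The last expression tends to $0$ as $j \to \infty$.
\end{proof}

\section{Random Groups}

Let $E$ be the union of the sets $E(W,c)$ over all open normal subgroups $W$ of $F$ and all integers $c \geq 0$. As $F$ has countably many open subgroups, Proposition \ref{NullProp} shows that $E$ is a countable union of closed sets of measure zero.

\subsection{Free subgroups}

\begin{theorem} \label{KerThm}
Let $1 \leq r \leq n-2$, let $w \in F^r \setminus E$, and let $\phi$ be an epimorphism from an open subgroup of $G_w$ onto $\Zp$. Then $\ker\phi$ is free.
\end{theorem}

\begin{proof}
Pull $\phi$ back to an epimorphism $\psi \colon U \to \Zp$, where $U$ is open in $F$ and $N_w \leq \ker\psi$. Let $W$ and $K$ be as in Proposition \ref{MaxProp}. Since $\ker\phi \leq K/N_w$, it is enough to show that $K/N_w$ is free.

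Suppose that it is not. Lemma \ref{CycleLem} provides a solution $z$ of \eqref{CycleEq} with some $z_i \neq 0$. By Proposition \ref{MaxProp}(ii), the submodule of $\Perm{F/K}$ generated by $z_i$ has a finite codimension $c$.

Let $j \geq 1$, set $V = KW_j$, and let $z'$ be the image of $z$ in $\Fp[F/V]^r$. We have $V \cap W = (K \cap W)W_j$, so Proposition \ref{MaxProp}(i) gives
\begin{equation}
[F:V] \geq [W : (K \cap W)W_j] = p^j,
\end{equation}
which is (E1). The map $\Perm{F/K} \to \Fp[F/V]$ is surjective, so $z'$ satisfies (E2). The normal subgroup $N_w$ lies in $V$, and the image of \eqref{CycleEq} in $V/\Phi(V)$ is the equation in (E3). Thus $w \in E(W,c,j)$. Neither $W$ nor $c$ depends on $j$, so $w \in E(W,c) \subseteq E$, a contradiction.
\end{proof}

We now bring in the linear growth of the number of generators. The following lemma holds for every $w$.

\begin{lemma} \label{LinLem}
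Let $1 \leq r \leq n-2$, let $w \in F^r$, let $U$ be an open subgroup of $G_w$, and let $H \leq U$ be a subgroup with $d(H) \leq [G_w:U]$. Then $H$ lies in the kernel of an epimorphism $U \to \Zp$.
\end{lemma}

\begin{proof}
Set $m = [G_w:U]$. By \eqref{SchreierEq}, the preimage of $U$ in $F$ is free of rank $(n-1)m+1$. In this preimage, $N_w$ is normally generated by $rm$ conjugates of the $w_i$. Hence $U/H[U,U]$ is the quotient of $\Zp^{(n-1)m+1}$ by a submodule generated by at most
\begin{equation}
rm + d(H) \leq (r+1)m \leq (n-1)m
\end{equation}
elements. Such a quotient maps onto $\Zp$.
\end{proof}

\begin{corollary} \label{IFCor}
Let $1 \leq r \leq n-2$, let $w \in F^r \setminus E$, and let $H$ be a finitely generated subgroup of infinite index in $G_w$. Then $H$ is free.
\end{corollary}

\begin{proof}
The open subgroups containing $H$ have unbounded index, so one of them, say $U$, satisfies $[G_w:U] \geq d(H)$. By Lemma \ref{LinLem} and Theorem \ref{KerThm}, $H$ is a subgroup of a free pro-$p$ group.
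\end{proof}

Theorem \ref{KerThm} and Corollary \ref{IFCor} together prove Theorem \ref{SecondRes}.

\begin{corollary} \label{CohCor}
Let $1 \leq r \leq n-2$, and let $w \in F^r \setminus E$. Then $G_w$ is coherent and has cohomological dimension at most two. In particular, it is torsion-free.
\end{corollary}

\begin{proof}
A finitely generated subgroup is either free, or open in the finitely presented group $G_w$. In both cases it is finitely presented. By Lemma \ref{LinLem} with $U = G_w$ and $H = \{1\}$, and by Theorem \ref{KerThm}, $G_w$ is an extension of a free pro-$p$ group by $\Zp$. This bounds the cohomological dimension.
\end{proof}

\subsection{Demushkin subgroups}

For the next proof, recall from \cite[I, \S 4.5]{Se} that the infinite Demushkin groups are exactly the pro-$p$ Poincar\'e groups of dimension two, and that a pro-$p$ group of finite cohomological dimension with an open Poincar\'e subgroup is a Poincar\'e group of the same dimension.

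\begin{proposition} \label{NoDemProp}
Let $1 \leq r \leq n-2$, and let $w \in F^r \setminus E$ be such that $\{1\} \neq N_w \leq \Phi(\Phi(F))$. Then $d(G_w) = n$, and $G_w$ is not free, is freely indecomposable, and has no Demushkin subgroup.
\end{proposition}

\begin{proof}
Write $G = G_w$. We have $d(G) = n$ because $N_w \leq \Phi(F)$. If $G$ were free, it would be isomorphic to $F$. Since finitely generated profinite groups are Hopfian, this would force $N_w = \{1\}$.

Suppose that $G$ is the free pro-$p$ product of two nontrivial subgroups. These are retracts of $G$, so they are finitely generated. They are infinite by Corollary \ref{CohCor} and intersect trivially, so both have infinite index. By Corollary \ref{IFCor} they are free, and then so is $G$, a contradiction.

Let $P$ be the group of upper unitriangular $3 \times 3$ matrices over $\Fp$, viewed as a central extension of $\Fp^2$ by $\Fp$. For $\chi, \chi' \in H^1(G,\Fp)$, the class $\chi \cup \chi'$ is, up to sign, the obstruction to lifting $(\chi,\chi') \colon G \to \Fp^2$ to $P$. A lift exists on the free group $F$, and it factors through $G$ since $\Phi(\Phi(P)) = \{1\}$. Hence the cup product on $H^1(G,\Fp)$ vanishes, and $G$ is not Demushkin.

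Finally, a Demushkin subgroup of $G$ is finitely generated and not free, so it is open by Corollary \ref{IFCor}, and in particular infinite. By Corollary \ref{CohCor} and the facts recalled above, $G$ itself would then be Demushkin, which we have just excluded.
\end{proof}

Theorem \ref{FirstRes} now follows by taking $r = 1$. Indeed, $\Phi(\Phi(F))$ is open in $F$, so it contains an element outside the null set $E \cup \{1\}$, and Corollary \ref{IFCor} and Proposition \ref{NoDemProp} apply to that element.

\subsection{Intersections and ranks}

The estimate in the next proof is taken from the proof of \cite[Theorem 2.8]{Sh}. A similar reduction to the free case is used for Demushkin groups in \cite[Section 3]{JS}.

\begin{proposition} \label{HowsonProp}
Let $1 \leq r \leq n-2$, let $w \in F^r \setminus E$, and let $H_1, H_2$ be finitely generated subgroups of $G_w$. Then $H_1 \cap H_2$ is finitely generated.
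\end{proposition}

\begin{proof}
Write $G = G_w$. The assertion is clear if one of the subgroups is open, so assume that neither is. Choose an open normal subgroup $U$ of $G$ with $[G:UH_i] \geq 2d(H_i)$ for $i=1,2$. Then
\begin{equation}
d(U \cap H_i) \leq d(H_i)[H_i : U \cap H_i] = d(H_i)\frac{[G:U]}{[G:UH_i]} \leq \frac{[G:U]}{2}.
\end{equation}
Thus $U \cap H_1$ and $U \cap H_2$ generate a subgroup $H$ with $d(H) \leq [G:U]$, which is free by Lemma \ref{LinLem} and Theorem \ref{KerThm}. Free pro-$p$ groups of finite rank are Howson \cite{L}, so $U \cap H_1 \cap H_2$ is finitely generated. As it is open in $H_1 \cap H_2$, the latter is finitely generated too.
\end{proof}

\begin{proposition} \label{RankProp}
Let $1 \leq r \leq n-2$, and let $w \in F^r \setminus E$. Then $G_w$ has a hereditarily linearly increasing rank.
\end{proposition}

\begin{proof}
If $H$ is finitely generated and of infinite index, then \eqref{HLIREq} follows from Corollary \ref{IFCor} and Schreier's formula. It remains to treat open $H$.

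For an open subgroup $N_w \leq V \leq F$, let $Z(V)$ be the kernel of the map
\begin{equation}
\Fp[F/V]^r \to V/\Phi(V), \qquad z \mapsto \sum_{i=1}^r \langle w_i, z_i \rangle_V.
\end{equation}
The image of this map is $N_w\Phi(V)/\Phi(V)$, so by \eqref{SchreierEq},
\begin{equation} \label{RankEq}
d(V/N_w) = (n-1-r)[F:V] + 1 + \dim Z(V).
\end{equation}

Write $H = V/N_w$, and let $U = V'/N_w$ be open in $H$. Let $\sigma \colon \Fp[F/V] \to \Fp[F/V']$ be the injection that sends a coset of $V$ to the sum of the cosets of $V'$ that it contains. Each conjugate of $w_i$ acts trivially on $V/V'$, so the transfer $V/\Phi(V) \to V'/\Phi(V')$ sends $\langle w_i, y \rangle_V$ to $\langle w_i, \sigma(y) \rangle_{V'}$. Hence $\sigma$ embeds $Z(V)$ in $Z(V')$, and \eqref{RankEq} gives $d(U) \geq d(H)$. It also gives $d(U) \geq [F:V'] \geq [H:U]$, so \eqref{HLIREq} holds with $\epsilon = 1/d(H)$.
\end{proof}

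Corollary \ref{CohCor} and Propositions \ref{NoDemProp}, \ref{HowsonProp} and \ref{RankProp} together prove Theorem \ref{ThirdRes}. In particular, \cite[Theorem 1.2]{Sh} applies to almost every $G_w$, so that each nontrivial finitely generated subgroup of $G_w$ is open in its commensurator.

\end{document}
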